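\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\J{\mathbb{J}}
\def\HH{\mathbb{H}}
\def\BB{\mathbb{B}}
\def\PP{\mathcal{P}}
\def\FF{\mathcal{F}}
\def\EE{\mathsf{E}}
\def\Sp{\mathsf{Sp}(\R^{2d})}
\def\U{\mathsf{U}}
\def\sym{\mathsf{sym}(2d,\R)}
\def\d{\mathbf{d}}
\def\rmi{\mathrm{i}}
\def\rme{\mathrm{e}}
\def\eps{\varepsilon}
\def\norm#1{\left\|#1\right\|}
\def\ip#1#2{\left\langle#1,#2\right\rangle}
\def\ev#1{\left\langle#1\right\rangle}
\def\MB#1#2{\{\!\{#1,#2\}\!\}}
\DeclareMathOperator{\tr}{tr}
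\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Wigner Moments of Wave Packets as a Poisson Map]{Wigner Moments of Wave Packets\\as a Poisson Map to Any Order in $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohsawa and Tronci showed that the covariance matrix of a Gaussian wave packet is an equivariant momentum map, and hence a Poisson map, on the Siegel upper half space.
We extend this result from quadratic observables to smooth observables of polynomial growth, to any prescribed order in $\hbar$.
For each $N\ge2$ we construct a symplectic manifold of wave packets on $\R^d$, of dimension $2\binom{N+d}{d}-2$, that consists of the Gaussians when $N=2$.
The covariance matrix remains an exact momentum map, the moments of order at most $N$ determine the wave packet, and the entire Wigner transform is a Poisson map up to $O(\hbar^N)$.
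No manifold of lower dimension achieves even $o(\hbar^{N-1})$.
As a consequence, a Hamiltonian system on this manifold gives the Schr\"odinger expectation values with error $O(\hbar^N\rme^{C|t|})$ up to times of order $\log(1/\hbar)$, whereas variational Gaussians give $O(\hbar^2)$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Gaussian wave packets reduce semiclassical quantum dynamics to a finite-dimensional Hamiltonian system.
Up to a phase, a normalized Gaussian is
\begin{equation}\label{eq:Gaussian}
\psi_0(x)=\left(\frac{\det\mathcal B}{(\pi\hbar)^d}\right)^{1/4}
\exp\left\{\frac{\rmi}{\hbar}\left[\frac12(x-q)^T\mathcal C(x-q)+p\cdot(x-q)\right]\right\},
\end{equation}
where $z=(q,p)\in\R^{2d}$ and $\mathcal C=\mathcal A+\rmi\mathcal B$ lies in the Siegel upper half space $\HH_d$ of complex symmetric matrices with $\mathcal B>0$.
Faou and Lubich~\cite{FaLu2006} and Ohsawa and Leok~\cite{OhLe2013} described the Hamiltonian structure that these parameters inherit from the Schr\"odinger equation.
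On the phase space side, Wigner functions carry the Lie--Poisson bracket of Bia{\l}ynicki-Birula and Morrison~\cite{BiMo1991}, from which Bonet-Luz and Tronci~\cite{BoTr2016} obtained a bracket for the first two moments.

Ohsawa and Tronci~\cite[Theorem~3.2]{OhTr2017} connected the two descriptions.
They proved that the covariance matrix
\begin{equation}\label{eq:sigma}
\sigma(\mathcal C)=\begin{bmatrix}\mathcal B^{-1}&\mathcal B^{-1}\mathcal A\\ \mathcal A\mathcal B^{-1}&\mathcal A\mathcal B^{-1}\mathcal A+\mathcal B\end{bmatrix}
\end{equation}
of \eqref{eq:Gaussian} is the momentum map of the action of $\Sp$ on $\HH_d$, that it is equivariant and Poisson, and that it pulls the Kirillov--Kostant--Souriau (KKS) form back to the Siegel form.
Skerritt~\cite{Sk2019} obtained the same coadjoint orbit from a dual pair, and Ohsawa~\cite{Oh2018} found the symplectic forms associated with individual excited Hagedorn wave packets.

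The accuracy of the resulting dynamics was left open in \cite{OhTr2017}.
Ohsawa~\cite{Oh2021} later proved an $O(\hbar^{3/2})$ bound for position and momentum.
For variational Gaussians, Lasser and Lubich~\cite[Theorem~3.5]{LaLu2020} proved an $O(\hbar)$ bound for observables, and Burkhard, D\"orich, Hochbruck, and Lasser~\cite[Theorem~3.10]{BuDoHoLa2024} improved it to $O(\hbar^2)$ on bounded time intervals.
The latter is the best result of this kind known to us.

\subsection{Motivation}
The theorem of Ohsawa and Tronci says that the bracket of wave packets agrees with the bracket of Wigner functions on observables of degree at most two.
What happens for the other observables?
We shall see that the two brackets differ at order $\hbar^2$, and that no other Poisson structure on $\R^{2d}\times\HH_d$ removes the difference.
To do better, one has to enlarge the manifold.

Approximations of arbitrary order are of course available.
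They include the wave packet expansions along a classical trajectory of Hagedorn~\cite{Ha1998} and of Combescure and Robert~\cite{CoRo2012}, the Egorov expansion~\cite{BoRo2002}, and the moment systems of Bagrov, Belov, and Trifonov~\cite{BaBeTr1996}.
Poisson structures on truncated moment systems have also been studied; see Bayta\c{s}, Bojowald, and Crowe~\cite{BaBoCr2020}.
A moment truncation that keeps all terms through $\hbar^{N-1}$ involves all moments of order at most $2N-2$ in $2d$ variables.
Our aim is to find the \emph{smallest} symplectic manifold on which the theorem of Ohsawa and Tronci extends to the whole Wigner function with error $O(\hbar^N)$.
It turns out that a complex polynomial of degree $N$ in $d$ variables carries exactly the information needed.

\subsection{Main Results and Outline}
For each $N\ge2$ we construct a symplectic manifold $\PP_N=\R^{2d}\times\HH_{d,N}$ of wave packets, with $\HH_{d,2}=\HH_d$ and
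\[
\dim\PP_N=D_N:=2\binom{N+d}{d}-2 .
\]
Our main result is Theorem~\ref{thm:main}.
Its first two parts extend \cite[Theorem~3.2]{OhTr2017} to $\HH_{d,N}$ and reduce to it when $N=2$.
Its last two parts state that the moments of order at most $N$ determine the wave packet, and that
\begin{equation}\label{eq:intro}
\{\ev f,\ev g\}_{\PP_N}=\ev{\MB fg}+O(\hbar^N)
\end{equation}
for all observables $f,g$ in the semiclassical region of $\PP_N$, where $\MB{\,\cdot\,}{\,\cdot\,}$ is the Moyal bracket.
Proposition~\ref{prop:minimal} shows that the dimension $D_N$ and the exponent $N$ are both optimal.
In Section~\ref{sec:dynamics} we deduce that the Hamiltonian dynamics on $\PP_N$ gives expectation values with error $O(\hbar^N\rme^{C|t|})$ (Theorem~\ref{thm:dynamics}), and we write out a six-dimensional system of third order.
For $d=2$ and $N=3$, for example, $\PP_N$ has dimension $18$, whereas there are $69$ moments of orders one to four.

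Several ingredients are borrowed.
Symplectic projection onto a manifold of states is the time-dependent variational principle; see Kramer and Saraceno~\cite{KrSa1981} and Lubich~\cite{Lu2008}.
Our wave packets involve an exponential of creation operators, as in coupled-cluster theory~\cite{CoKu1960}.
Estimating the error in an observable through its Heisenberg evolution is the method of \cite{LaLu2020,BuDoHoLa2024}, and the case $N=2$ of our error rate is essentially due to \cite{BuDoHoLa2024}.
To our knowledge, the manifolds $\PP_N$, the estimates for $N\ge3$, and the minimality of $D_N$ are new.

\section{Hamiltonian Structures for Wave Packets and Wigner Functions}
This section fixes notation and states the standard facts that we use.
Throughout, $0<\hbar\le1$ and $\eps:=\hbar^{1/2}$.

\subsection{The Symplectic Group and the Siegel Upper Half Space}
We follow the conventions of \cite{OhTr2017}.
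Hamiltonian vector fields and brackets are defined by $\mathbf i_{X_F}\Omega=\d F$ and $\{F,G\}=\Omega(X_F,X_G)$.
We set $\Omega_{\R^{2d}}=\d q^j\wedge\d p_j$ and $\J=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$.
We have $\HH_d\cong\Sp/\U(d)$ with $\U(d)=\Sp\cap\mathsf O(2d)$, and $\mathcal C$ corresponds to the coset of
\[
\Xi(\mathcal C)=\begin{bmatrix}\mathcal B^{-1/2}&0\\ \mathcal A\mathcal B^{-1/2}&\mathcal B^{1/2}\end{bmatrix},
\qquad \Xi(\mathcal C)\,\Xi(\mathcal C)^T=\sigma(\mathcal C).
\]
The Siegel form is $\Omega_{\HH_d}=-\d\mathcal B^{-1}_{jk}\wedge\d\mathcal A_{jk}$.

We identify $\xi\in\sym$ with $\J^T\xi\in\mathfrak{sp}(\R^{2d})$, and $\sym$ with its dual by the trace.
Then $[\xi,\eta]=\xi\J^T\eta-\eta\J^T\xi$ and $\Ad^*_{S^{-1}}\Sigma=S\Sigma S^T$.
The $(+)$-Lie--Poisson bracket and the KKS form on a coadjoint orbit $\mathcal O$ are
\[
\{F,G\}^+(\Sigma)=\tr\left(\Sigma\left[\frac{\delta F}{\delta\Sigma},\frac{\delta G}{\delta\Sigma}\right]\right),
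\qquad
\Omega^+_{\mathcal O}(\ad^*_\xi\Sigma,\ad^*_\eta\Sigma)=\tr(\Sigma[\xi,\eta]).
\]
Finally, $\mathfrak{sp}(\R^{2d})=\mathfrak u(d)\oplus\mathfrak p$, where $\mathfrak p$ consists of the symmetric Hamiltonian matrices, and $|S|:=(\tr SS^T)^{1/2}$.
Note that $|S|\ge1$ for $S\in\Sp$.

\subsection{Observables and the Moyal Bracket}
For an integer $m\ge0$, let $\Gamma_m$ be the space of smooth real functions on $\R^{2d}$ for which all the seminorms
\[
\norm f_{m,\ell}:=\max_{|\alpha|\le\ell}\,\sup_\zeta\,(1+|\zeta|)^{-m}|\partial^\alpha f(\zeta)|
\]
are finite.
An \emph{observable} is an element of some $\Gamma_m$.
We write $[f]_{m,\ell}$ for the same expression with the maximum taken over $3\le|\alpha|\le\ell$.
Let $\hat f$ be the Weyl quantization of $f$, and let $\Op(f)$ be its Weyl quantization with $\hbar=1$.
The bilinear map $(f,\phi)\mapsto\Op(f)\phi$ is continuous from $\Gamma_m\times\mathscr S(\R^d)$ to $\mathscr S(\R^d)$; see \cite[Chapter~4]{Zw2012}.

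For a unit vector $\psi\in\mathscr S(\R^d)$ with Wigner function $\mathcal W_\psi$, we write
\[
\ev f=\int\mathcal W_\psi(\zeta)f(\zeta)\,\mathrm d\zeta=\langle\psi,\hat f\psi\rangle,
\qquad
V_f:=-\frac{\rmi}{\hbar}\hat f\psi ,
\]
where the inner product is linear in the second slot.
The \emph{center} of $\psi$ is $z=\ev\zeta$, and its \emph{covariance matrix} is $\frac2\hbar\ev{(\zeta-z)\otimes(\zeta-z)}$.
The Moyal bracket $\MB fg$ is the symbol of $[\hat f,\hat g]/(\rmi\hbar)$, so that
\begin{equation}\label{eq:Moyal}
\ev{\MB fg}=2\hbar\Im\ip{V_f}{V_g}.
\end{equation}
This is the Lie--Poisson bracket~\cite{BiMo1991} of the linear functionals $\ev f$ and $\ev g$ on Wigner functions.
Thus \eqref{eq:intro} says that $\psi\mapsto\mathcal W_\psi$ is a Poisson map up to $O(\hbar^N)$.

Let $T_z=\exp(\frac{\rmi}{\hbar}(p\cdot\hat x-q\cdot\hat p))$, and let $T^1_z$ be the same operator with $\hbar=1$.
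Let $\mathsf D\phi(x)=\eps^{-d/2}\phi(x/\eps)$, and let $\hat S$ be the metaplectic operator of $S\in\Sp$ with $\hbar=1$; it is defined up to a phase.
Then~\cite{Fo1989,CoRo2012}
\begin{equation}\label{eq:covariance}
(T_z\mathsf D\hat S)^{-1}\,\hat f\,(T_z\mathsf D\hat S)=\Op\big(f(z+\eps S\,\cdot\,)\big).
\end{equation}
If $g$ is a real polynomial of degree at most two with Hamiltonian flow $\zeta\mapsto S_t\zeta+b_t$, then $\exp(-\rmi t\hat g/\hbar)=T_{b_t}\mathsf D\hat S_t\mathsf D^{-1}$ up to a phase.

\subsection{Ladder Operators}
Let $\varphi_0=\pi^{-d/4}\rme^{-|x|^2/2}$ and $a_j=(x_j+\partial/\partial x_j)/\sqrt2$.
We identify a complex polynomial $R(w_1,\dots,w_d)$ with the function $R(a^*)\varphi_0$.
Then $a_j^*$ is multiplication by $w_j$, $a_j$ is $\partial_j:=\partial/\partial w_j$, and the monomials are orthogonal with $\norm{w^\beta}^2=\beta!$.
All products below are products of polynomials in $w$.
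We write $\EE_n$ for the homogeneous polynomials of degree $n$, and $R_n$ for the component of $R$ in $\EE_n$.
For $k\in\U(d)$, the operator $\hat k$ acts, up to a phase independent of $R$, by a unitary linear change of the variables $w$.
We denote this change of variables by $R\mapsto k\cdot R$.

\section{Wigner Moments as a Poisson Map}
Fix $N\ge2$.
We construct $\PP_N$ in Section~\ref{ssec:extended}, describe its Hamiltonian vector fields in Section~\ref{ssec:tangent}, and prove the main result and its optimality in Sections~\ref{ssec:main} and~\ref{ssec:minimal}.
In this section, constants and the index $\ell$ depend only on $d$, $N$, and the growth order $m$.

\subsection{The Extended Siegel Upper Half Space}\label{ssec:extended}
Let $Y=\EE_3\oplus\dots\oplus\EE_N$, so that $Y=\{0\}$ if $N=2$.
For $y\in Y$ define the truncated exponentials
\[
e_y:=\sum_{k=0}^{N-2}\frac{y^k}{k!},
\qquad
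e_y':=\sum_{k=0}^{N-3}\frac{y^k}{k!}.
\]
Let $\mu(y)\in\R^{2d}$ be the center of $e_y/\norm{e_y}$ for $\hbar=1$, and set
\[
\chi(y):=T^1_{-\mu(y)}e_y/\norm{e_y}.
\]
This is a unit vector with center $0$, and $\chi(k\cdot y)=\hat k\chi(y)$ up to a phase.
Let $\BB\subset Y$ be an open ball around $0$, whose radius will be chosen small depending only on $d$ and $N$.
The \emph{extended Siegel upper half space} is
\[
\HH_{d,N}:=\Sp\times_{\U(d)}\BB,
\qquad [Sk,y]=[S,k\cdot y].
\]
The group $\Sp$ acts on it by $\Phi_{S'}[S,y]=[S'S,y]$.
The map $(\mathcal C,y)\mapsto[\Xi(\mathcal C),y]$ is a diffeomorphism from $\HH_d\times\BB$ onto $\HH_{d,N}$, and we regard $\HH_d$ as the submanifold $y=0$.

To a point $\gamma=(z,[S,y])$ of $\PP_N:=\R^{2d}\times\HH_{d,N}$ we attach the wave packet
\begin{equation}\label{eq:psi}
\psi(\gamma):=T_z\mathsf D\phi,
\qquad \phi:=\hat S\chi(y).
\end{equation}
It is defined up to a phase, which we choose smoothly on small open sets.
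Its center is $z$, and for $y=0$ it is the Gaussian~\eqref{eq:Gaussian}.
Expectation values are now smooth functions on $\PP_N$.
Since $\dim\HH_d=\dim_\R\EE_2$, we have $\dim\PP_N=\sum_{n=1}^N\dim_\R\EE_n=D_N$.
We define closed two-forms, independent of the choice of phase, by
\[
\Omega:=\hbar\,\d\Im\ip{\psi}{\d\psi},
\qquad
\Omega_{\HH_{d,N}}:=-4\,\d\Im\ip{\phi}{\d\phi}.
\]
In other words, $\Omega(u,u')=2\hbar\Im\ip{\d\psi(u)}{\d\psi(u')}$.
The form $\Omega_{\HH_{d,N}}$ is $\Sp$-invariant and does not involve $\hbar$.

Every tangent vector of $\HH_{d,N}$ at $[S,y]$ has a unique representative $(SX,v)$ with $X\in\mathfrak p$ and $v\in Y$.
We measure it by the $\Sp$-invariant norm $|X|+\norm v$.
We also need the function
\begin{equation}\label{eq:delta}
\delta(\gamma):=\max\left\{\eps|S|^3,\ \norm{y_3},\ \norm{y_4}^{1/2},\ \dots,\ \norm{y_N}^{1/(N-2)}\right\},
\end{equation}
which is well defined on $\PP_N$.
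The \emph{semiclassical region} is where $z$ is bounded and $\delta=O(\hbar^{1/2})$.
It contains the Gaussians with $(z,\mathcal C)$ in any fixed compact set.

\subsection{Tangent Spaces and Hamiltonian Vector Fields}\label{ssec:tangent}
At a given point $\gamma$, write
\[
\psi=Ue_y,\qquad U:=\norm{e_y}^{-1}T_z\mathsf D\hat S\,T^1_{-\mu(y)} .
\]
Thus $U$ is a unitary operator times a scalar that is bounded above and below.
For $P\in\EE_1\oplus\EE_2$ let $G_P:=P(a^*)-P(a^*)^*$, and define the real-linear map
\[
\Lambda_y\colon\C\times(\EE_1\oplus\EE_2)\times Y\to L^2(\R^d);
\qquad
(c,P,v)\mapsto ce_y+G_Pe_y+ve_y' .
\]

\begin{lemma}\label{lem:tangent}
If $\BB$ is small enough, then the following hold for $y$ in a neighborhood of its closure.
\begin{enumerate}[(i)]
\item $\Lambda_y$ is injective, and $\Im\ip{\cdot}{\cdot}$ is nondegenerate on its image.
The inverse of $\Lambda_y$ and the symplectic projection of $L^2(\R^d)$ onto this image are uniformly bounded.
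\item The image of $U\Lambda_y$ is $\mathcal T_\gamma:=\C\psi\oplus\d\psi(T_\gamma\PP_N)$.
Modulo $\C\psi$, the vector $U\Lambda_y(c,P,v)$ is the image of a tangent vector $(\dot z,SX,v)$ with
\[
X\in\mathfrak p,\qquad |X|\le C\norm P,\qquad |\dot z|\le C\eps|S|(\norm P+\norm v).
\]
\item $\Omega$ and $\Omega_{\HH_{d,N}}$ are symplectic forms, and
\begin{equation}\label{eq:split}
\Omega=\Omega_{\R^{2d}}-\frac\hbar4\,\Omega_{\HH_{d,N}} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda_0(c,P,v)=c+P+v$.
Hence $\Lambda_0$ is an isomorphism onto the polynomials of degree at most $N$.
They form a complex subspace, on which $\Im\ip{\cdot}{\cdot}$ is nondegenerate.
Part~(i) follows by continuity in $y$.

Next, $G_P=-\rmi\Op(Q)$ for a real polynomial $Q$ of degree at most two.
The quadratic part of $Q$ changes sign under $\zeta\mapsto\J\zeta$, and so $X:=\J D^2Q$ belongs to $\mathfrak p$.
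The flow of $Q$ is $\zeta\mapsto\rme^{sX}\zeta+b_s$ with $b_0=0$ and $|\dot b_0|\le C\norm P$.
Therefore the curve $s\mapsto U\rme^{sG_P}e_{y+sv}$ is a scalar multiple of
\[
\psi\Big(z+\eps S\big(b_s-\mu(y)+\rme^{sX}\mu(y+sv)\big),\ [S\rme^{sX},y+sv]\Big).
\]
Differentiating at $s=0$ gives the second assertion of (ii), and shows that the image of $U\Lambda_y$ lies in $\C\psi+\d\psi(T_\gamma\PP_N)$.
The former space has dimension $D_N+2$ and the latter has dimension at most $D_N+2$.
Hence they coincide, the sum is direct, and $\d\psi$ is injective.

The symplectic complement of $\C\psi$ in $\mathcal T_\gamma$ is $\mathcal T_\gamma\cap\psi^\perp$, which is therefore symplectic.
Because $\ip\psi{\d\psi}$ is imaginary, projecting $\d\psi$ onto $\psi^\perp$ does not change $\Omega$.
Thus $\Omega$ is nondegenerate.
To prove \eqref{eq:split}, note that modulo $\rmi\R\psi$ a variation $(\dot q,\dot p)$ of $z$ changes $\psi$ by $\frac\rmi\hbar T_z\hat L\mathsf D\phi$, where $\hat L=\dot p\cdot\hat x-\dot q\cdot\hat p$.
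Two such variations contribute $\{L,L'\}_{\R^{2d}}=\dot q\cdot\dot p'-\dot q'\cdot\dot p$ to $\Omega$.
Pairing one of them with a variation of $\phi$ gives $-2\Re\langle\hat L\mathsf D\phi,\mathsf D\,\d\phi\rangle=-\d\langle\mathsf D\phi,\hat L\mathsf D\phi\rangle$, which vanishes since $\phi$ has center $0$.
Two variations of $\phi$ contribute $-\frac\hbar4\Omega_{\HH_{d,N}}$.
\end{proof}

Let $\Pi$ be the symplectic projection onto $\mathcal T_\gamma$, and call $n_f:=V_f-\Pi V_f$ the \emph{residual} of the observable $f$.

\begin{lemma}\label{lem:defect}
For all observables $f,g$ we have $\Pi V_f\in\d\psi(X_{\ev f})+\rmi\R\psi$ and
\begin{equation}\label{eq:defect}
\ev{\MB fg}-\{\ev f,\ev g\}_{\PP_N}=2\hbar\Im\ip{n_f}{n_g}.
\end{equation}
If $f$ is a polynomial of degree at most two, then $n_f=0$ and $X_{\ev f}$ is represented by $(\J\nabla f(z),\,\J D^2f\,S,\,0)$.
\end{lemma}

\begin{proof}
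Write $\Pi V_f=c\psi+\d\psi(u)$.
Since $\Im\ip{\Pi V_f}{\rmi\psi}=\Im\ip{V_f}{\rmi\psi}=0$, the number $c$ is imaginary.
Hence, for every tangent vector $u'$,
\[
\d\ev f(u')=2\hbar\Im\ip{V_f}{\d\psi(u')}=2\hbar\Im\ip{\Pi V_f}{\d\psi(u')}=\Omega(u,u'),
\]
so that $u=X_{\ev f}$.
It also follows that $2\hbar\Im\ip{\Pi V_f}{\Pi V_g}=\{\ev f,\ev g\}_{\PP_N}$.
Subtracting this from \eqref{eq:Moyal} gives \eqref{eq:defect}.
If $f$ has degree at most two and flow $\zeta\mapsto S_t\zeta+b_t$, then $\exp(-\rmi t\hat f/\hbar)\psi$ equals $\psi(S_tz+b_t,[S_tS,y])$ up to a phase.
Differentiating at $t=0$ gives the last assertion.
\end{proof}

The next lemma is the key estimate.
It shows that \emph{every} observable has a small residual, and it is the reason for the exponential form of $e_y$.

\begin{lemma}\label{lem:key}
There is $\delta_0\in(0,1]$, depending only on $d$ and $N$, with the following property.
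Suppose that $\delta=\delta(\gamma)\le\delta_0$, and let $f$ be an observable with $K:=(1+|z|)^m[f]_{m,\ell}<\infty$.
Then
\begin{equation}\label{eq:residual}
\norm{n_f}\le CK\delta^{N-1}.
\end{equation}
Moreover, $X_{\ev f}$ is represented by $(\J\nabla f(z)+\dot z,\ \J D^2f(z)S+SX,\ v)$ with $X\in\mathfrak p$ and
\begin{equation}\label{eq:field}
|\dot z|+|X|\le CK\delta,
\qquad
\norm{v_n}\le CK\delta^{n-2}\quad(3\le n\le N).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:defect} and linearity, we may subtract from $f$ its second-order Taylor polynomial at $z$ and assume that $K=1$.
By \eqref{eq:covariance},
\[
U^{-1}V_f=-\frac\rmi\hbar\Op\big(f(z+\eps S(\,\cdot\,-\mu(y)))\big)e_y .
\]
Expand $f$ at $z$ to order $N$.
We have $\eps|S|\le1$, and $\hbar^{-1}(\eps|S|)^k\le(\eps|S|^3)^{k-2}\le\delta^{k-2}$ for $k\ge3$.
Hence the integral remainder, divided by $\hbar$, is $O(\delta^{N-1})$ in each of the finitely many seminorms of $\Gamma_{m+N+1}$ needed to bound its action on $e_y$.
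This gives
\begin{equation}\label{eq:Taylor}
U^{-1}V_f=-\rmi\sum_{k=3}^N\delta^{k-2}\Op(f_k)e_y+O(\delta^{N-1})
\end{equation}
in $L^2$, where $f_k$ is a polynomial of degree at most $k$ with bounded coefficients.

All polynomials in $w$ that occur below have degree bounded in terms of $N$, so products and ladder operators are bounded operations on them.
For $k\ge0$, write $R\in\FF_k$ if
\[
\norm{R_n}\le C\delta^{\max(n-k,0)}\quad\text{for all }n .
\]
Then $\FF_k\subset\FF_{k+1}$, $\FF_k\FF_l\subset\FF_{k+l}$, and $\partial_j\FF_k\subset\FF_k$.
Clearly $w_j\in\FF_1$.
The definition~\eqref{eq:delta} gives $\norm y\le C\delta$ and, crucially, $\partial_jy\in\FF_1$.
Also $e_y-e_y'=O(\delta^{N-2})$ and $\partial_je_y=e_y'\,\partial_jy$.
Thus, for $R\in\FF_k$,
\begin{equation}\label{eq:ladder}
a_j^*(Re_y)=(w_jR)e_y,
\qquad
a_j(Re_y)=(\partial_jR+R\,\partial_jy)e_y+O(\delta^{N-1}),
\end{equation}
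and both new prefactors lie in $\FF_{k+1}$.
The operator $\Op(f_k)$ is a linear combination of products of at most $k$ ladder operators.
Hence $\Op(f_k)e_y\in\FF_ke_y+O(\delta^{N-1})$.
Since $\delta^{k-2}\FF_k\subset\delta\FF_3$ for $k\ge3$, equation~\eqref{eq:Taylor} becomes
\begin{equation}\label{eq:R}
U^{-1}V_f=Re_y+O(\delta^{N-1}),\qquad R\in\delta\FF_3 .
\end{equation}

We now match $Re_y$ with a tangent vector.
For $P\in\EE_1\oplus\EE_2$, equation~\eqref{eq:ladder} gives
\[
G_Pe_y=(P-L_yP)e_y+O(\norm P\delta^{N-1}),
\qquad
L_yP:=\rme^{-y}\,\overline P(\partial)\,\rme^{y},
\]
where $\overline P$ has the conjugate coefficients.
Here $L_yP$ is a linear combination of $\partial_jy$, $\partial_j\partial_ky$, and $\partial_jy\,\partial_ky$ with coefficients $O(\norm P)$.
Therefore $L_yP\in\norm P\FF_2$ and $\norm{L_yP}\le C\delta\norm P$.
If $\delta_0$ is small, the real-linear map $P\mapsto P-(L_yP)_1-(L_yP)_2$ is thus invertible on $\EE_1\oplus\EE_2$, with bounded inverse.
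Choose $P$ so that its image is $R_1+R_2$.
Then $\norm P\le C\delta$, and
\[
R':=R-P+L_yP\in\delta\FF_3
\]
has no components of degree one or two.
Set $c:=R'_0$ and $v:=R'_3+\dots+R'_N$.
We have $\norm{v_n}\le C\delta^{n-2}$, and the components of $R'$ of degree greater than $N$ are $O(\delta^{N-1})$.
Furthermore, $ve_y=ve_y'+O(\delta^{N-1})$.
Substituting into \eqref{eq:R}, we obtain
\[
U^{-1}V_f=\Lambda_y(c,P,v)+\rho,\qquad \norm\rho\le C\delta^{N-1}.
\]
Hence $n_f=(1-\Pi)U\rho$, and \eqref{eq:residual} follows from Lemma~\ref{lem:tangent}(i).
By the same lemma, the term $\Pi U\rho$ changes $(c,P,v)$ by $O(\delta^{N-1})$.
Lemma~\ref{lem:tangent}(ii) then gives \eqref{eq:field}.
\end{proof}

We decrease $\delta_0$ if necessary, so that $\delta\le\delta_0$ confines $y$ to a compact subset of $\BB$.

\subsection{Momentum Map and Moments of Higher Order}\label{ssec:main}
Let $\Sigma_0(y)$ be the covariance matrix of $\chi(y)$ for $\hbar=1$, so that $\Sigma_0(0)=I$.
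By \eqref{eq:covariance}, the covariance matrix of $\psi(\gamma)$ is
\begin{equation}\label{eq:J}
\mathbf J_N[S,y]:=S\,\Sigma_0(y)\,S^T .
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $N\ge2$, and let $\BB$ be sufficiently small, independently of $\hbar$.
\begin{enumerate}[(i)]
\item The covariance matrix $\mathbf J_N\colon\HH_{d,N}\to\sym$ is an equivariant momentum map for the action $\Phi$ of $\Sp$.
On $\HH_d\subset\HH_{d,N}$, the form $\Omega_{\HH_{d,N}}$ restricts to $\Omega_{\HH_d}$ and $\mathbf J_N$ restricts to $\sigma$.
\item $\mathbf J_N$ is Poisson with respect to the $(+)$-Lie--Poisson bracket.
It maps each $\Sp$-orbit onto a coadjoint orbit $\mathcal O$, and pulls $\Omega^+_{\mathcal O}$ back to the restriction of $\Omega_{\HH_{d,N}}$.
\item The Wigner moments $\ev{\zeta^\alpha}$ with $1\le|\alpha|\le N$ define an injective immersion of $\PP_N$.
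\item For all $f,g\in\Gamma_m$ and at all points with $\delta\le\delta_0$,
\begin{equation}\label{eq:main}
\Big|\{\ev f,\ev g\}_{\PP_N}-\ev{\MB fg}\Big|
\le C\,\hbar\,\delta^{2N-2}\,(1+|z|)^{2m}\,[f]_{m,\ell}\,[g]_{m,\ell}.
\end{equation}
In particular, the Wigner transform is a Poisson map up to $O(\hbar^N)$ in the semiclassical region.
If $f$ or $g$ is a polynomial of degree at most two, then the left-hand side vanishes on all of $\PP_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\xi\in\sym$, the group $\exp(t\J^T\xi)$ is the Hamiltonian flow of $g_\xi(\zeta)=-\frac12\zeta^T\xi\zeta$, and
\[
\ev{g_\xi}=g_\xi(z)-\frac\hbar4\tr(\mathbf J_N\xi).
\]
By Lemma~\ref{lem:defect}, the $\HH_{d,N}$-component of $X_{\ev{g_\xi}}$ is the infinitesimal generator $\xi_{\HH_{d,N}}$.
The splitting~\eqref{eq:split} therefore gives $\mathbf i_{\xi_{\HH_{d,N}}}\Omega_{\HH_{d,N}}=\d\tr(\mathbf J_N\xi)$.
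Equivariance is immediate from \eqref{eq:J}.
For $y=0$ we have $\mathbf J_N=\Xi\Xi^T=\sigma$, and we may take $\phi=(\det\mathcal B/\pi^d)^{1/4}\exp(\frac\rmi2x^T\mathcal Cx)$.
Then $\Im\ip\phi{\d\phi}=\frac14\tr(\mathcal B^{-1}\d\mathcal A)$, so the form restricts to $\Omega_{\HH_d}$.
This proves (i).

An equivariant momentum map of a left action is Poisson for the $(+)$-Lie--Poisson bracket~\cite[Theorem~12.4.1]{MaRa1999}.
In particular,
\[
\Omega_{\HH_{d,N}}(\xi_{\HH_{d,N}},\eta_{\HH_{d,N}})=\tr(\mathbf J_N[\xi,\eta]).
\]
Since $T\mathbf J_N$ maps $\xi_{\HH_{d,N}}$ to $-\ad^*_\xi\mathbf J_N$, this proves (ii).

For (iii), recall that $z=\ev\zeta$.
It therefore suffices to consider the map $\mathbf m$ on $\HH_{d,N}$ given by the moments of $\phi=\hat S\chi(y)$ of order at most $N$, with $\hbar=1$.
This map is equivariant for the linear action of $\Sp$ on symmetric tensors.
Because $\d\mu(0)=0$, a nonzero tangent vector at $[I,0]$ changes $\phi$, modulo $\rmi\R\varphi_0$, by a nonzero polynomial $\tau\in\EE_2\oplus\dots\oplus\EE_N$.
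Let $g$ be the real polynomial of degree at most $N$ with $\Op(g)=\tau(a^*)+\tau(a^*)^*$.
The derivative of $\ip\phi{\Op(g)\phi}$ along this vector is $2\Re\ip{\Op(g)\varphi_0}{\tau}=2\norm\tau^2\ne0$.
Thus $\mathbf m$ is an injective immersion on a neighborhood $\mathcal N$ of $[I,0]$.
For small $\BB$, every orbit meets $\mathcal N$, and so $\mathbf m$ is an immersion everywhere.

Suppose that $\mathbf m$ takes the same value at two points.
By equivariance and the polar decomposition, we may assume that they are $[I,y]$ and $[M,y']$ with $M$ symmetric and positive definite.
Comparing second moments gives $M\Sigma_0(y')M=\Sigma_0(y)$, that is,
\[
M=\Sigma_0(y')^{-1/2}\big(\Sigma_0(y')^{1/2}\,\Sigma_0(y)\,\Sigma_0(y')^{1/2}\big)^{1/2}\Sigma_0(y')^{-1/2}.
\]
This tends to $I$ as the radius of $\BB$ tends to zero.
Hence, for small $\BB$, both points lie in $\mathcal N$, and they coincide.

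Finally, \eqref{eq:main} follows by inserting \eqref{eq:residual} for both $f$ and $g$ into \eqref{eq:defect}.
The last assertion of (iv) follows from Lemma~\ref{lem:defect}.
\end{proof}

\begin{remark}
For $N=2$ the action is transitive, and parts (i) and (ii) are exactly \cite[Theorem~3.2]{OhTr2017}.
For $N\ge3$ the orbits are proper submanifolds, and the covariance matrix no longer determines the wave packet.
By part (iii), the moments of order at most $N$ take over this role.
Every Hamiltonian system on $\PP_N$ can therefore be written as a closed system for these moments.
\end{remark}

\subsection{Minimality of the Dimension}\label{ssec:minimal}
Consider any finite-dimensional model of the dynamics near a Gaussian.
It assigns to an observable $f$ a predicted expectation value, with differential $\theta_f$, and to a Hamiltonian $g$ a velocity $u_g$.
The predicted rate of change is $\theta_f(u_g)$, whereas the true one is $\ev{\MB fg}$.
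The following bound does not require the model to be Hamiltonian.

\begin{proposition}\label{prop:minimal}
Fix $(z,\mathcal C)$, and take expectation values in the Gaussian~\eqref{eq:Gaussian}.
For each $\hbar$, let $W$ be a real vector space, and let $\theta_f\in W^*$ and $u_f\in W$ be given for each real polynomial $f$ of degree at most $N$.
Suppose that, for all such $f$ and $g$,
\[
\theta_f(u_g)=\ev{\MB fg}+o(\hbar^{N-1})\quad\text{as }\hbar\to0 .
\]
Then $\dim W\ge D_N$ for all sufficiently small $\hbar$.
\end{proposition}

\begin{proof}
Let $S=\Xi(\mathcal C)$ and $U=T_z\mathsf D\hat S$, and write $S^{-1}(\zeta-z)=(\zeta',\zeta'')\in\R^d\times\R^d$.
For $1\le|\beta|\le N$, let $f_\beta$ and $g_\beta$ be the real and imaginary parts of $((\zeta'-\rmi\zeta'')/\sqrt2)^\beta$.
These are $D_N$ polynomials independent of $\hbar$.
By \eqref{eq:covariance}, $U^{-1}(\hat f_\beta+\rmi\hat g_\beta)U=\eps^{|\beta|}(a^*)^\beta$.
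Since $a^\beta\varphi_0=0$, we obtain
\[
\hat f_\beta\psi_0=\tfrac12\eps^{|\beta|}Uw^\beta,
\qquad
\hat g_\beta\psi_0=-\tfrac\rmi2\eps^{|\beta|}Uw^\beta .
\]
By \eqref{eq:Moyal}, the matrix of expected Moyal brackets of these polynomials is block diagonal, with blocks
$\frac12\beta!\,\hbar^{|\beta|-1}\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$.
Its singular values are at least $\hbar^{N-1}/2$, so it stays invertible under a perturbation of size $o(\hbar^{N-1})$.
Thus the corresponding matrix $(\theta_f(u_g))$ has rank $D_N$.
But its rank is at most $\dim W$.
\end{proof}

Taking $W$ to be a tangent space, we see that no Poisson manifold of dimension less than $D_N$ satisfies \eqref{eq:intro} at a Gaussian.
Since $D_{N+1}>D_N$, the proposition with $N+1$ in place of $N$ also shows that $O(\hbar^N)$ in \eqref{eq:intro} cannot be replaced by $o(\hbar^N)$, whatever Poisson structure is put on $\PP_N$.

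\section{Dynamics of Expectation Values}\label{sec:dynamics}
\subsection{Error Estimate for Subquadratic Hamiltonians}
Let $H\colon\R^{2d}\to\R$ be smooth, with $\partial^\alpha H$ bounded for each $|\alpha|\ge2$.
This includes $H=|p|^2/2+V(q)$ with the torsional potential used in \cite{OhTr2017}.
We consider the Hamiltonian system
\begin{equation}\label{eq:system}
\dot\gamma=X_h(\gamma)\quad\text{on }\PP_N,
\end{equation}
where $h$ is either the expected energy $\ev H$ or its truncation
\begin{equation}\label{eq:hN}
h_N:=\sum_{|\alpha|\le2N-1}\frac{\partial^\alpha H(z)}{\alpha!}\ev{(\zeta-z)^\alpha}.
\end{equation}
The truncation requires only the derivatives of $H$ at $z$ and Gaussian integrals of polynomials.

\begin{theorem}\label{thm:dynamics}
Let $N\ge2$, $R>0$, and $f\in\Gamma_m$, and let $h=\ev H$ or $h=h_N$.
There are $c,C,\hbar_0>0$ such that the following holds for $\hbar\le\hbar_0$.
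If $|z(0)|\le R$ and $\delta(\gamma(0))\le R\hbar^{1/2}$, then the solution of \eqref{eq:system} exists for $|t|\le c\log(1/\hbar)$.
On this interval, the exact solution $\Psi(t)=\rme^{-\rmi t\hat H/\hbar}\psi(\gamma(0))$ satisfies
\begin{equation}\label{eq:error}
\Big|\langle\Psi(t),\hat f\Psi(t)\rangle-\ev f(\gamma(t))\Big|\le C\hbar^N\rme^{C|t|}.
\end{equation}
In particular, this applies to any fixed Gaussian initial condition.
\end{theorem}

\begin{proof}
Constants may now depend on $H$, $f$, and $R$ as well.
We take $t\ge0$; the other case is the same.

We first estimate $\varrho:=\ev H-h$.
If $h=\ev H$, then $\varrho=0$.
If $h=h_N$, then Taylor's formula and \eqref{eq:covariance} give $\varrho=\ip{\chi(y)}{\Op(r)\chi(y)}$ with
\[
r(\zeta)=\int_0^1\frac{(1-\tau)^{2N-1}}{(2N-1)!}\,D^{2N}H(z+\tau\eps S\zeta)\cdot(\eps S\zeta)^{2N}\,\mathrm d\tau .
\]
Let $\d'$ denote the differential along $\HH_{d,N}$, measured in the invariant norm of Section~\ref{ssec:extended}.
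Assume that $\delta\le\delta_0$, so that $\eps|S|\le1$.
Differentiating with respect to $z$, with respect to $y$, and along $S\rme^{sX}$, we obtain
\[
|\nabla_z\varrho|+|\d'\varrho|\le C(\eps|S|)^{2N}.
\]
For $g\in\Gamma_k$, expand in the same way with a second-order remainder.
The linear term has zero expectation value because $\chi(y)$ has center $0$.
Hence
\begin{equation}\label{eq:gbounds}
|\ev g|+|\nabla_z\ev g|+(\eps|S|)^{-2}|\d'\ev g|\le C(1+|z|)^k\norm g_{k,\ell}.
\end{equation}
By \eqref{eq:split}, $\{\cdot,\cdot\}_{\PP_N}=\{\cdot,\cdot\}_{\R^{2d}}-\frac4\hbar\{\cdot,\cdot\}_{\HH_{d,N}}$.
The Poisson tensor of $\HH_{d,N}$ is bounded in the invariant norm, by invariance and Lemma~\ref{lem:tangent}.
It follows that
\begin{equation}\label{eq:truncation}
|\{\ev g,\varrho\}_{\PP_N}|\le C\hbar^N|S|^{2N+2}(1+|z|)^k\norm g_{k,\ell}.
\end{equation}
It also follows that the $z$-component of $X_\varrho$ is bounded, and that its $\HH_{d,N}$-component has norm at most $C\hbar^{-1}(\eps|S|)^{2N}\le C\delta^{2N-2}$.

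Next we show that the solution stays in the region $\delta\le\delta_0$.
Represent $X_h$ as $(\dot z,\ \J D^2H(z)S+SX,\ v)$ with $X\in\mathfrak p$.
This determines a smooth vector field on $\R^{2d}\times\Sp\times\BB$ whose integral curves project to those of $X_h$.
Since $[H]_{0,\ell}<\infty$, Lemma~\ref{lem:key} with $m=0$ and the above bounds on $X_\varrho$ give
\[
|\dot z|\le C(1+|z|),\qquad|\dot S|\le C|S|,\qquad\norm{\dot y_n}\le C\delta^{n-2}
\]
as long as $\delta\le\delta_0$.
Let $\kappa=(N-2)!$, and consider the smooth function
\[
\Delta:=(\eps|S|^3)^{2\kappa}+\sum_{n=3}^N\norm{y_n}^{2\kappa/(n-2)} .
\]
It satisfies $\delta^{2\kappa}\le\Delta\le(N-1)\delta^{2\kappa}$.
Since $\norm{y_n}\le\delta^{n-2}$, we obtain $|\dot\Delta|\le C\delta^{2\kappa}\le C\Delta$.
Gronwall's inequality yields
\begin{equation}\label{eq:apriori}
\delta(\gamma(t))\le C_1\hbar^{1/2}\rme^{C_1t},
\qquad
|z(t)|+|S(t)|\le C_1\rme^{C_1t}.
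\end{equation}
Take $c=1/(4C_1)$, and take $\hbar_0$ so small that $C_1\hbar_0^{1/4}<\delta_0$.
Then the solution cannot reach $\delta=\delta_0$ or leave a compact set for $t\le c\log(1/\hbar)$.
Hence it exists on this interval, and \eqref{eq:apriori} holds there.

Finally, Lemma~\ref{lem:Egorov} in the Appendix provides symbols $b_t,r_t\in\Gamma_{m+2}$, each of whose seminorms is at most $C\rme^{Ct}$, such that
\[
b_0=f,\qquad\partial_tb_t=\MB{b_t}{H}+\hbar^Nr_t .
\]
Fix $t$, and set
\[
E(s):=\langle\Psi(s),\hat b_{t-s}\Psi(s)\rangle-\ev{b_{t-s}}(\gamma(s)),\qquad0\le s\le t .
\]
Then $E(0)=0$, and $|E(t)|$ is the left-hand side of \eqref{eq:error}.
Writing $b=b_{t-s}$ and $r=r_{t-s}$, and evaluating functions on $\PP_N$ at $\gamma(s)$, we have
\[
E'(s)=\Big(\ev{\MB bH}-\{\ev b,\ev H\}_{\PP_N}\Big)+\{\ev b,\varrho\}_{\PP_N}
+\hbar^N\Big(\ev r-\langle\Psi(s),\hat r\Psi(s)\rangle\Big).
\]
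We bound the first term by \eqref{eq:main}, the second by \eqref{eq:truncation}, and the third by \eqref{eq:gbounds} and Lemma~\ref{lem:Egorov}(ii).
In view of \eqref{eq:apriori}, each is at most $C\hbar^N\rme^{Ct}$.
Integrating over $s\in[0,t]$ proves \eqref{eq:error}.
\end{proof}

\begin{remark}
Let $h=\ev H$.
By Lemma~\ref{lem:defect}, we may choose the phase of $\psi(\gamma(t))$ so that it solves the Schr\"odinger equation with residual $-n_H$.
By \eqref{eq:residual}, \eqref{eq:apriori}, and Duhamel's formula, its $L^2$ error is $O(\hbar^{(N-1)/2}\rme^{C|t|})$.
The rate in \eqref{eq:error} is thus $\hbar$ times the \emph{square} of the rate for the wave function.
\end{remark}

For $N=2$ the third central moments vanish, and so $h_2=H(z)+\frac\hbar4\tr(\sigma(\mathcal C)D^2H(z))$.
This is the Hamiltonian of \cite{OhLe2013,OhTr2017}, and we obtain the following.

\begin{corollary}
Let $H=|p|^2/2+V(q)$, where $V$ is smooth and each of its derivatives of order at least two is bounded.
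Then the Gaussian dynamics of \cite{OhLe2013,OhTr2017}, with the corrected potential $V(q)+\frac\hbar4\tr(\mathcal B^{-1}D^2V(q))$, gives the expectation value of every observable with error $O(\hbar^2\rme^{C|t|})$ for $|t|\le c\log(1/\hbar)$.
\end{corollary}

For smooth potentials, this improves the $O(\hbar^{3/2})$ estimate of \cite{Oh2021}, which needs only $V\in C^4$.
It matches the rate of \cite{BuDoHoLa2024} for the untruncated Hamiltonian.
That paper also treats time-dependent magnetic fields, which we do not consider.

\subsection{Example---A Third-Order System in One Dimension}
Let $d=1$ and $N=3$, and let $\varphi_3=w^3/\sqrt6$ be the third Hermite function.
Then $\mu=0$, and we can write
\[
\chi=\sqrt{1-|\lambda|^2}\,\varphi_0+\lambda\varphi_3,\qquad\lambda=\lambda_1+\rmi\lambda_2 .
\]
With $\nu:=1+6|\lambda|^2$, the momentum map is $\mathbf J_3=\nu\,\sigma(\mathcal C)$.
Unlike $\sigma$, it meets a whole one-parameter family of coadjoint orbits.
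Taking $\phi(x)=\mathcal B^{1/4}\rme^{\rmi\mathcal Ax^2/2}\chi(\mathcal B^{1/2}x)$ and $s:=\nu/\mathcal B$, we find $\Im\ip\phi{\d\phi}=\frac s4\,\d\mathcal A+\lambda_1\d\lambda_2-\lambda_2\d\lambda_1$.
Hence
\[
\Omega=\d q\wedge\d p+\frac\hbar4\,\d s\wedge\d\mathcal A+2\hbar\,\d\lambda_1\wedge\d\lambda_2 .
\]
Set $\omega:=\lambda_1\sqrt{1-|\lambda|^2}$.
The third, fourth, and fifth position moments of $\chi$ are $\sqrt3\,\omega$, $\frac34+18|\lambda|^2$, and $5\sqrt3\,\omega$.
For $H=p^2/2+V(q)$, formula~\eqref{eq:hN} therefore reads
\begin{multline*}
h_3=\frac{p^2}2+V(q)+\frac\hbar4\left(s\mathcal A^2+\frac{\nu^2}s+sV''(q)\right)
+\frac{\sqrt3\,\omega}{6}\left(\frac{\hbar s}\nu\right)^{3/2}V'''(q)\\
+\frac{1+24|\lambda|^2}{32}\left(\frac{\hbar s}\nu\right)^{2}V^{(4)}(q)
+\frac{\sqrt3\,\omega}{24}\left(\frac{\hbar s}\nu\right)^{5/2}V^{(5)}(q).
\end{multline*}
By Theorem~\ref{thm:dynamics}, this Hamiltonian system in the six variables $(q,p,s,\mathcal A,\lambda_1,\lambda_2)$, started at $\lambda=0$, gives expectation values with error $O(\hbar^3)$ on bounded time intervals.
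By Proposition~\ref{prop:minimal}, no model with five or fewer variables gives even their initial rates of change to this order for all Hamiltonians.

\appendix
\section{Estimates for the Exact Evolution}
This appendix gives the form of Egorov's theorem that we used.
The argument is standard; see Bouzouina and Robert~\cite{BoRo2002}.
We rely on the following facts from \cite[Chapter~4]{Zw2012} and \cite{Ro1987,CoRo2012}.
\begin{enumerate}[(a)]
\item For $g\in\Gamma_0$, the operator norm of $\hat g$ on $L^2$ is at most $C\norm g_{0,\ell}$, uniformly in $\hbar$.
\item For $b\in\Gamma_m$ and $H\in\Gamma_2$, we have $\MB bH=\sum_{j<N}\hbar^jQ_j(b,H)+\hbar^NQ'(b,H)$.
Here $Q_0$ is the Poisson bracket, $Q_j$ is a constant-coefficient bidifferential operator of order $j+1$ in each argument, and $b\mapsto Q'(b,H)$ is continuous from $\Gamma_m$ to $\Gamma_{m+2}$, uniformly in $\hbar$.
\item For $H$ as in Section~\ref{sec:dynamics}, $\hat H$ is essentially self-adjoint on $\mathscr S(\R^d)$, and solutions of the Schr\"odinger equation with data in $\mathscr S(\R^d)$ are smooth curves in $\mathscr S(\R^d)$.
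\end{enumerate}

\begin{lemma}\label{lem:Egorov}
Under the assumptions of Theorem~\ref{thm:dynamics}, the following hold uniformly in $\hbar$.
\begin{enumerate}[(i)]
\item There are $b_t,r_t\in\Gamma_{m+2}$ with $b_0=f$ and $\partial_tb_t=\MB{b_t}H+\hbar^Nr_t$, each of whose seminorms is at most $C\rme^{C|t|}$, where $C$ depends on the seminorm.
\item For $g\in\Gamma_k$, we have $\|\hat g\Psi(t)\|\le C\rme^{C|t|}\norm g_{k,\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F^t$ be the Hamiltonian flow of $H$.
Gronwall's inequality, applied to Hamilton's equations and inductively to their variational equations, gives $1+|F^t(\zeta)|\le C\rme^{C|t|}(1+|\zeta|)$ and $|\partial^\alpha F^t|\le C_\alpha\rme^{C_\alpha|t|}$ for $|\alpha|\ge1$.
Hence composition with $F^t$ preserves $\Gamma_m$, with exponential bounds on all seminorms.
For $j\ge1$, the map $Q_j(\,\cdot\,,H)$ also preserves $\Gamma_m$, because it involves only bounded derivatives of $H$.
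Define
\[
b_t^{(0)}:=f\circ F^t,\qquad
b_t^{(j)}:=\sum_{i=1}^j\int_0^tQ_i\big(b_s^{(j-i)},H\big)\circ F^{t-s}\,\mathrm ds .
\]
Then $\partial_tb^{(j)}_t=\sum_{i=0}^jQ_i(b_t^{(j-i)},H)$.
By (b), the symbol $b_t:=\sum_{j<N}\hbar^jb_t^{(j)}$ satisfies (i).

For (ii), set $\norm\Psi_k:=\sum_{|\alpha|\le k}\|\widehat{\zeta^\alpha}\Psi\|$.
We claim that
\begin{equation}\label{eq:weighted}
\norm{\hat g\Psi}\le C\norm g_{k,\ell}\norm\Psi_k\qquad(g\in\Gamma_k).
\end{equation}
For $k=0$ this is (a).
For $k\ge1$, write $g=\sum_{|\alpha|\le k}g_\alpha\zeta^\alpha$ with $g_\alpha:=g\,\zeta^\alpha/\sum_{|\beta|\le k}\zeta^{2\beta}\in\Gamma_0$.
Composition with a polynomial symbol has a finite expansion.
Thus $\hat g-\sum_\alpha\hat g_\alpha\widehat{\zeta^\alpha}$ has a symbol whose real and imaginary parts lie in $\Gamma_{k-1}$, with seminorms controlled by those of $g$.
The claim follows by induction.

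The same finite expansion shows that $\MB{\zeta^\alpha}H$ is bounded in $\Gamma_{|\alpha|}$, uniformly in $\hbar$.
Moreover,
\[
\Big(\partial_t+\frac\rmi\hbar\hat H\Big)\widehat{\zeta^\alpha}\Psi(t)=\widehat{\MB{\zeta^\alpha}H}\,\Psi(t).
\]
Duhamel's formula, \eqref{eq:weighted}, and Gronwall's inequality give $\norm{\Psi(t)}_k\le\rme^{C|t|}\norm{\Psi(0)}_k$.
Finally, $\norm{\Psi(0)}_k\le C$ by \eqref{eq:covariance}, and (ii) follows from \eqref{eq:weighted}.
\end{proof}

\end{document}
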